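\documentclass[12pt, a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Casimir interaction of two plates of arbitrary profile inside a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An exact formula is obtained, at zero and finite temperatures, for the
electromagnetic Casimir energy of two perfectly conducting plates with
arbitrary continuous profiles inside a perfectly conducting cylinder. The
plates may be different and may interlock. We prove that they always attract
and that the attraction never grows with distance. Among all pairs of identical
parallel plates at a given axial distance, the flat perpendicular pair is shown
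to be the least strongly bound. An opposite bound, in which the shape enters
only through the largest tilt, holds at all distances. The leading short
distance term of the free energy is also established.
\end{abstract}

\section{Introduction}

The piston \cite{Cavalcanti,Hertzberg} is one of the few closed geometries in
which the Casimir force \cite{Casimir} is free of cutoff ambiguities.
Marachevsky \cite{Mar} solved the electromagnetic problem for two flat plates
perpendicular to the walls of a cylinder with an arbitrary cross section $M$.
Their energy at a distance $a$ is
\begin{equation}
\cE_0(a)=\int_{-\infty}^{+\infty}\frac{dp}{4\pi}\sum_k
\ln\bigl(1-e^{-2a\kappa_k}\bigr),\qquad
\kappa_k=\sqrt{\lambda_k^2+p^2}, \label{flat}
\end{equation}
where $\lambda_1^2\le\lambda_2^2\le\dots$ are the Dirichlet and the nonzero
Neumann eigenvalues of $M$ taken together. Later work treated multiply
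connected sections \cite{Alvarez} and real materials \cite{Teo}, still with
flat plates.

Curved or tilted plates mix the waveguide modes. General determinant formulas
are available for such problems \cite{KK,Reid}, and for compact conductors they
have been justified rigorously \cite{SW}. Corrugated surfaces have been studied
perturbatively \cite{Emig} and, when a plane separates them, by means of
reflection matrices \cite{LM}. Shape independent bounds are known for the force
between a dipole and a body \cite{Venk}.

The sign of the force cannot be read off from these formulas. Kenneth and Klich
\cite{KK} proved attraction for two bodies that are mirror images of each other,
also inside a cylinder (see also \cite{Bachas}), and their argument covers a
body facing a flat mirror. Without such a symmetry conductors can repel
\cite{Repulsion}. Repulsion from a curved cylinder head was suggested on
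semiclassical grounds in \cite{SM}. Schaden \cite{Schaden} then showed that a
Dirichlet scalar gives attraction for a large class of pistons. His argument
uses a positive measure on Brownian paths and does not apply to the
electromagnetic field.

Here we treat the electromagnetic field between two plates $z=h(x)$ and
$z=g(x)$ with arbitrary continuous $h<g$. No symmetry, small parameter or
separating plane is assumed. In Section 2 we obtain the exact energy
(\ref{exact}), in which the dependence on the distance is explicit. We then
prove that two identical plates, $g=h+a$, with the largest tilt angle $\theta$
satisfy
\begin{equation}
\cE_0(a\cos^3\theta)\;\le\;\cE\;\le\;\cE_0(a), \label{main}
\end{equation}
with equality on the right only for constant $h$. Thus (\ref{flat}) is the
extreme case among all profiles. We also prove the comparison principle
(\ref{force}) for the force, which shows that any two plates attract. To our
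knowledge these three results are new. Section 3 gives their finite temperature
forms (\ref{free})--(\ref{forceT}) and the long distance behaviour. In Section 4
we prove the short distance law (\ref{short}), whose form is the one expected
from the proximity force approximation \cite{DE}.

Units with $\hbar=c=1$ are used throughout.

\section{Zero temperature results}

Let $M$ be a bounded simply connected plane domain with a Lipschitz boundary, so
that corners are allowed. Points of the cylinder are written as $(x,z)$,
$x\in M$. A plate is the graph of a continuous function on $\overline M$, and it
moves by translation along $z$.

Fix an imaginary frequency $ip$. Let $\cH$ be the Hilbert space of fields
$f=(E,B)$ in the cylinder, with the norm $\|f\|^2=\int(|E|^2+|B|^2)$, whose
extensions by zero satisfy
\begin{equation}
\curl E=pB,\qquad \dv B=0 \label{bianchi}
\end{equation}
in $\mathbb R^3$ in the sense of distributions. This includes the conditions
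$n\times E=0$, $n\cdot B=0$ on the walls. Let $\cH^+(h)$ and $\cH^-(h)$ consist
of the fields supported above and below the plate $z=h(x)$, respectively. They
obey the same conditions on the plate. Define $\cS(h)$ by the orthogonal
decomposition
\begin{equation}
\cH=\cH^-(h)\oplus\cS(h)\oplus\cH^+(h),
\end{equation}
and let $\Pi_h$ be the projection onto $\cS(h)$. Testing against
$(pA+\nabla\varphi,\curl A)$ shows that the elements of $\cS(h)$ satisfy
$\curl B=-pE$, $\dv E=0$ away from the plate. They are the fields of charges and
currents on the plate. Away from it they obey $\Delta f=p^2f$, so they are real
analytic there.

For $p\ne0$ one has $E=pA$, $B=\curl A$, and $\|f\|^2$ is the quadratic form of
$\curl\curl+p^2$. If $\cG$ is the Green operator of the empty cylinder, the
Green operator in the presence of one plate is therefore $(1-\Pi_h)\cG$. The $T$
operator of the plate is defined by writing the latter as $\cG-\cG T\cG$, so
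$\cG T=\Pi_h$. The standard expression
$\int\frac{dp}{4\pi}\ln\det(1-\cG T_1\cG T_2)$ for the interaction energy
\cite{KK}, which is our starting point, becomes
\begin{equation}
\cE[h,g]=\int_{-\infty}^{+\infty}\frac{dp}{4\pi}\,D[h,g],\qquad
D[h,g]=\ln\det(1-\Pi_h\Pi_g)=\sum_k\ln(1-s_k^2). \label{def}
\end{equation}
Here $s_1\ge s_2\ge\dots$ are the singular values of $\Pi_h\Pi_g$. Until
compactness is proved below, they are understood as min--max values. The
quantity $-D/2$ has the form of a Gaussian mutual information \cite{GY}; for a
related link between Casimir determinants and information see \cite{MR}.

If $h\le\ell\le g$, then $\cH^+(\ell)\subset\cH^+(h)$ and
$\cH^-(\ell)\subset\cH^-(g)$. Hence
\begin{equation}
\Pi_h\Pi_g=\Pi_h\Pi_\ell\Pi_g , \label{markov}
\end{equation}
which is a version of the Markov property of free fields \cite{Nelson}. It
follows that
\begin{equation}
s_k[h,g]\le s_k[h',g'],\qquad D[h',g']\le D[h,g]
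\qquad (h\le h'<g'\le g). \label{mono}
\end{equation}
Let $(\tau_af)(x,z)=f(x,z+a)$. For identical plates it is useful to introduce
\begin{equation}
U(a)=\Pi_h\tau_a\Pi_h=\tau_a\Pi_{h+a}\Pi_h ,
\end{equation}
acting on $\cS(h)$. Its singular values are $s_k(a)=s_k[h,h+a]$, and
(\ref{markov}) gives $U(a+b)=U(a)U(b)$.

We shall need the usual expansion in $TE$ and $TM$ waves. Let $\phi(x)$ be a
normalized Neumann ($TE$) or Dirichlet ($TM$) eigenfunction with the eigenvalue
$\lambda^2>0$, and let $\mathbf t=\nabla\phi/\lambda$. The vectors $\mathbf t$
and $e_z\times\mathbf t$ below form orthonormal bases for the transverse
components of $E$ and of $B$. Solving (\ref{bianchi}) for the coefficients, one
finds that every $f\in\cH$ is a sum of the fields
\begin{align*}
TE:\quad &E=p\,y\;e_z\times\mathbf t, &&B=-y'\,\mathbf t-\lambda y\,\phi\,e_z,\\
TM:\quad &E=\kappa y\,\mathbf t+\frac{\lambda y'+pw}{\kappa}\,\phi\,e_z,
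&&B=\frac{py'-\lambda w}{\kappa}\;e_z\times\mathbf t .
\end{align*}
The amplitudes $y_k(z)$, $w_k(z)$ are arbitrary, subject to finiteness of
\begin{equation}
\|f\|^2=\sum_k\int dz\,\bigl(|y_k'|^2+\kappa_k^2|y_k|^2+|w_k|^2\bigr),
\label{modes}
\end{equation}
with $w_k=0$ for $TE$ waves. For a flat plate $z=z_0$ the space $\cS(z_0)$ thus
has the orthonormal basis $y_k=(2\kappa_k)^{-1/2}e^{-\kappa_k|z-z_0|}$. Two flat
plates have $s_k=e^{-a\kappa_k}$, and (\ref{def}) reproduces (\ref{flat}).

Three facts about singular values will be used \cite{Simon}. For compact
operators, $\prod_{k\le n}s_k$ is submultiplicative (Horn), and it is not
smaller than the modulus of the product of any $n$ eigenvalues, counted with
multiplicity (Weyl). Finally, if two nonincreasing nonnegative sequences satisfy
$\prod_{k\le n}\alpha_k\le\prod_{k\le n}\gamma_k$ for all $n$, then
$\sum\alpha_k^r\le\sum\gamma_k^r$ for all $r>0$. Since
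\begin{equation}
-D=\sum_{l\ge1}\frac1l\sum_k s_k^{2l}, \label{series}
\end{equation}
bounds on the products of singular values give bounds on $D$.

\medskip

We begin with the \emph{lower bound} in (\ref{main}), which also settles all
questions of convergence. Let $h$ be Lipschitz with $|\nabla h|\le\tan\theta$.
The idea is to estimate $U(\delta)$ for a thin layer and then multiply the
layers.

Put $g=h+\delta$ and take $0<s<s_k(\delta)$. There is a $k$-dimensional subspace
of $\cS(h)$ on which $\|\Pi_gu\|\ge s\|u\|$. The singular value decomposition on
this subspace gives orthonormal $u_1,\dots,u_k\in\cS(h)$ and orthonormal
$v_1,\dots,v_k\in\cS(g)$ with $\langle u_i,v_j\rangle=\sigma_i\delta_{ij}$,
$\sigma_i\ge s$. The fields $f=u+v$ with $u=\sum c_iu_i$, $v=\sum c_iv_i$ form a
$k$-dimensional space, and $\|v-u\|^2\le\frac{1-s}{1+s}\|f\|^2$. Suppose that
$\tilde f\in\cH$ equals $f$ above the upper plate and $-f$ below the lower one.
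Then $\tilde f-f\in\cH^-(g)$ is orthogonal to $v$, and $\tilde f+f\in\cH^+(h)$
is orthogonal to $u$. Thus $\langle v-u,\tilde f\rangle=\|f\|^2$, and the
Cauchy--Schwarz inequality yields
\begin{equation}
\|\tilde f\|^2\ge\frac{1+s}{1-s}\,\|f\|^2 . \label{flip}
\end{equation}

To construct $\tilde f$ with a small norm, straighten the plates by the
substitution $\zeta=(z-h(x)-\delta/2)\cos\theta$. They are now at $\zeta=\pm d$,
where $d=\frac12\delta\cos\theta$. Transforming $E$ as a one-form and $B$ as a
two-form preserves (\ref{bianchi}). The new components, marked by hats, are
given by
\begin{align*}
E_\perp&=\hat E_\perp-\cos\theta\,\hat E_\zeta\nabla h,
& E_z&=\cos\theta\,\hat E_\zeta,\\
B_z&=\hat B_\zeta+\cos\theta\,\hat B_\perp\cdot\nabla h,
& B_\perp&=\cos\theta\,\hat B_\perp .
\end{align*}
With $X=(\hat E_\perp,\hat B_\zeta)$ and $Y=(\hat E_\zeta,\hat B_\perp)$ the
norm takes the form
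\begin{equation}
\|f\|^2=\frac1{\cos\theta}\int d^2x\,d\zeta\,
\bigl(|X+LY|^2+\cos^2\theta\,|Y|^2\bigr), \label{shear}
\end{equation}
where the matrix $L(x)$ has norm at most $\sin\theta$ and does not depend on
$\zeta$. We compare it with the flat norm $\|f\|_0^2=\int(|X|^2+|Y|^2)$, which
has the expansion (\ref{modes}) in the variable $\zeta$.

Write $f=f_e+f_o$. In $f_e$ the components $X$ are even and $Y$ are odd in
$\zeta$, that is, $y_j$ are even and $w_j$ are odd. In $f_o$ the parities are
opposite. For a field of either type the cross term in (\ref{shear}) integrates
to zero, so $\|\cdot\|^2\le\|\cdot\|_0^2/\cos\theta$. For a general field,
$|X|\le|X+LY|+\sin\theta\,|Y|$ and the Cauchy--Schwarz inequality show that the
integrand in (\ref{shear}) is at least $\cos^2\theta\max(|X|^2,|Y|^2)$. The
integral is the sum of the contributions of $(X_{\rm even},Y_{\rm even})$ and
$(X_{\rm odd},Y_{\rm odd})$. Applying the estimate to each of them, we find
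\begin{equation}
\|f\|^2\ge\cos\theta\,\max\bigl(\|f_e\|_0^2,\|f_o\|_0^2\bigr). \label{parity}
\end{equation}

In our $k$-dimensional space choose $f\ne0$ such that the amplitudes of $f_e$
satisfy $y_j(d)=0$ for $j<k$. For $|\zeta|>d$ define $\tilde f_e$, $\tilde f_o$
by multiplying $f_e$, $f_o$ by the sign of $\zeta$. Inside the gap set $w_j=0$
and continue $y_j$ by a multiple of $\sinh\kappa_j\zeta$ in $\tilde f_e$ and of
$\cosh\kappa_j\zeta$ in $\tilde f_o$. Both fields again have a definite parity.

Measure the contributions to (\ref{modes}) in units of $2\kappa_j|y_j(d)|^2$.
The exterior of the gap contributes at least $1$. The gap contributes at least
$\tanh\kappa_jd$ for an even $y_j$ and at least $\coth\kappa_jd$ for an odd one,
with equality for the functions just chosen. Since
$(1+\coth)/(1+\tanh)=\coth$, we get
\[
\|\tilde f_e\|_0^2\le\coth(\kappa_kd)\,\|f_e\|_0^2,\qquad
\|\tilde f_o\|_0\le\|f_o\|_0 .
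\]
Insert $\tilde f=\tilde f_e+\tilde f_o$ into (\ref{flip}), use the triangle
inequality and (\ref{parity}), and let $s\to s_k(\delta)$. The result is
\begin{equation}
\frac{1+s_k(\delta)}{1-s_k(\delta)}\le\frac1{\cos^2\theta}
\Bigl(1+\sqrt{\coth\bigl(\tfrac12\kappa_k\delta\cos\theta\bigr)}\Bigr)^2 .
\label{layer}
\end{equation}

For $k\to\infty$ this bounds the essential norm of $U(\delta)$ by a number
smaller than one and independent of $\delta$. As $U(a)=U(a/N)^N$ for every $N$,
the operator $U(a)$ is compact. For fixed $k$, (\ref{layer}) and
$-\ln s\ge2(1-s)/(1+s)$ give
$\liminf_{\delta\to0}\bigl(-\delta^{-1}\ln s_k(\delta)\bigr)\ge\kappa_k\cos^3\theta$.
Applying Horn's inequality to $U(a/N)^N$ and letting $N\to\infty$, we arrive at
\begin{equation}
\prod_{k\le n}s_k(a)\le\prod_{k\le n}e^{-a\kappa_k\cos^3\theta}.
\label{upperprod}
\end{equation}
By (\ref{series}) this proves the left inequality in (\ref{main}).

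Between any continuous $h<g$ one can insert two identical Lipschitz plates.
Therefore (\ref{mono}) and (\ref{upperprod}) show that $\Pi_h\Pi_g$ is always of
trace class with norm less than one, and that the energy (\ref{def}) is finite.

\medskip

We turn to the \emph{exact formula}. Let $\psi_k^\pm$ be the wave with the
single amplitude $y_k=(2\kappa_k)^{-1/2}e^{\mp\kappa_kz}$. Take $z_0<\min h$,
let $W_k\in\cS(z_0)$ be the field equal to $\psi_k^+$ for $z>z_0$, and put
\begin{equation}
V_k[h]=\Pi_hW_k,\qquad G_{jk}[h]=\langle V_j[h],V_k[h]\rangle .
\end{equation}
Since $W_k\perp\cH^+(h)$, we have $W_k-V_k[h]\in\cH^-(h)$. So $V_k[h]$ is the
unique element of $\cS(h)$ that coincides with $\psi_k^+$ above the plate. In
particular, the $V_k[h]$ are linearly independent and do not depend on $z_0$.

They are also complete in $\cS(h)$. Indeed, if $f\in\cS(h)$ is orthogonal to all
of them, it is orthogonal to $\cS(z_0)$ as well as to $\cH^-(z_0)$. It then
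vanishes for $z<z_0$, and by analyticity for $z<h(x)$. Thus $f\in\cH^+(h)$, which
forces $f=0$.

The projection $\Pi_gf$ depends only on the values of $f$ above the plate $g$.
For $g\ge h$ and $a>0$ this gives
\begin{equation}
\Pi_gV_k[h]=V_k[g],\qquad
U(a)V_k[h]=\tau_aV_k[h+a]=e^{-a\kappa_k}V_k[h]. \label{eigen}
\end{equation}
Hence $G_{jk}[h+a]=e^{-a(\kappa_j+\kappa_k)}G_{jk}[h]$, and the quadratic form of
$1-\Pi_h\Pi_g\Pi_h$ on the vectors $V_k[h]$ has the matrix $G[h]-G[g]$. Compress
this operator to the span of the first $n$ vectors. By completeness and the
min--max principle, the determinants of the compressions decrease to the full
determinant. For any two plates with $h<g+a$ we obtain
\begin{equation}
\cE[h,g+a]=\int_{-\infty}^{+\infty}\frac{dp}{4\pi}\,\lim_{n\to\infty}\ln
\frac{\det\bigl(G_{jk}[h]-e^{-a(\kappa_j+\kappa_k)}G_{jk}[g]\bigr)_{j,k\le n}}
{\det\bigl(G_{jk}[h]\bigr)_{j,k\le n}} . \label{exact}
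\end{equation}
Each plate enters through one matrix that does not depend on $a$. Every finite
$n$ gives an upper bound on the energy, and the formula remains valid when the
plates interlock. For $h=g=0$ both matrices are unit matrices and (\ref{exact})
is (\ref{flat}).

The matrix $G[h]$ can be reduced to quadratures by a least squares argument of
the kind used for gratings \cite{Millar}. Reversing the $z$ axis, we get a second
complete system $V_k^-\in\cS(h)$, equal to $\psi_k^-$ below the plate. In the
region $z<h$ the field $V_k$ therefore lies in the closed span of the
$\psi_j^-$, while $W_k-V_k$ is orthogonal to this span. So $V_k$ is there the
orthogonal projection of $W_k$, and
\begin{gather}
G_{jk}[h]=\int_{z>h}\overline{\psi_j^+}\cdot\psi_k^+
+\lim_{n\to\infty}\sum_{i,l\le n}\overline{C_{ij}}\,(N_n^{-1})_{il}\,C_{lk},\\
(N_n)_{il}=\int_{z<h}\overline{\psi_i^-}\cdot\psi_l^-\quad(i,l\le n),\qquad
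C_{lk}=\int_{z<h}\overline{\psi_l^-}\cdot W_k .\nonumber
\end{gather}
All integrations over $z$ here are elementary.

\medskip

The \emph{upper bound} in (\ref{main}) now follows for every continuous $h$.
According to (\ref{eigen}), the numbers $e^{-a\kappa_k}$ are eigenvalues of
$U(a)$ whatever the profile, whereas the energy is determined by the singular
values. Weyl's inequality gives
\begin{equation}
\prod_{k\le n}s_k(a)\ge\prod_{k\le n}e^{-a\kappa_k}, \label{lowerprod}
\end{equation}
and so $D\le\sum_k\ln(1-e^{-2a\kappa_k})$ at every frequency.

Suppose that equality holds for some $p\ne0$. It then holds for every $l$ in
(\ref{series}), in particular $\Tr U^*U=\sum_ke^{-2a\kappa_k}$. In the basis
obtained by orthonormalizing the $V_k$, the operator $U$ is triangular with the
diagonal entries $e^{-a\kappa_k}$. All its other entries must vanish, so
$U=U^*$. The $V_k^-$ are eigenvectors of $U^*=\Pi_h\tau_{-a}\Pi_h$ with the same
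eigenvalues. Therefore the $V_k$ and the $V_k^-$ with $\lambda_k=\lambda_1$ are
two bases of one eigenspace. These are all $TE$ waves, because the first nonzero
Neumann eigenvalue is strictly below the first Dirichlet one \cite{Filonov}.

An eigenvector of the matrix relating the two bases gives a field in $\cH$ with
\[
E=e^{-\kappa_1z}\,e_z\times\nabla\phi\quad(z>h),\qquad
E=r\,e^{\kappa_1z}\,e_z\times\nabla\phi\quad(z<h),
\]
where $r$ is a constant and $\phi$ is a nonconstant Neumann eigenfunction. Since
$E_z=0$, equation (\ref{bianchi}) implies that $\partial_zE$ is square
integrable. Thus $E$ is continuous in $z$ for almost every $x$. As
$\nabla\phi\ne0$ almost everywhere, $e^{-2\kappa_1h(x)}=r$, and $h$ is constant.
This completes the proof of (\ref{main}) together with its case of equality.

\medskip

It remains to study the \emph{force}. Let $P_h$ and $Q_g$ be the projections
onto the orthogonal complements of $\cH^+(h)$ and $\cH^-(g)$. They describe solid
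conductors filling $z\le h$ and $z\ge g$. For $h<g$ the inclusions that gave
(\ref{markov}) also give $P_hQ_g=\Pi_h\Pi_g$, so solid pistons and thin plates
have the same energy. The advantage of $P$ and $Q$ is that they are ordered. For
$h\le h'<g'\le g$ the differences $\dot P=P_{h'}-P_h$ and $\dot Q=Q_{g'}-Q_g$
are again orthogonal projections.

Put $P=P_h+r\dot P$ and $Q=Q_g+t\dot Q$ with $0\le r,t\le1$. The operator
$PQ=PP_{h'}Q_{g'}Q$ is of trace class and has norm less than one. With
$R=(1-PQ)^{-1}$ we have $\partial_r\ln\det(1-PQ)=-\Tr(\dot PQR)$ and
$\partial_t(QR)=(1+QRP)\dot QR=R^*\dot QR$. Consequently
\begin{equation}
\partial_r\partial_t\ln\det(1-PQ)=-\Tr\bigl(\dot PR^*\dot QR\dot P\bigr)\le0 .
\end{equation}
Integration over the unit square gives
\begin{equation}
D[h',g']-D[h',g]\le D[h,g']-D[h,g]. \label{four}
\end{equation}
In the language of \cite{GY} this is positivity of a conditional mutual
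information.

The energy is unchanged when both plates are shifted together. Apply
(\ref{four}) to the lower plates $h$, $h+\delta$ and the upper plates $g+a$,
$g+a+\delta$. It shows that $\cE[h,g+a]$ is midpoint concave in $a$. By
(\ref{mono}) this function is nondecreasing, so it is concave. The force on the
upper plate,
\[
F[h,g]=-\partial_a\cE[h,g+a]\big|_{a=0},
\]
therefore exists as a right derivative. (The left derivative agrees with it
except at countably many distances at most, and satisfies the same
inequalities.) If the force vanished at some distance, concavity would make the
energy constant from there on. This is impossible, since by (\ref{mono}) the
energy at large $a$ lies between the energies of two flat pairs, so it is
negative and tends to zero.

Next apply (\ref{four}) to the upper plates $g$, $g+\delta$, divide by $\delta$
and let $\delta\to0$. This gives $F[h',g]\le F[h,g]$. Doing the same with the
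lower plates $h'-\delta$, $h'$ gives $F[h',g']\le F[h',g]$. Altogether,
\begin{equation}
F[h',g']\le F[h,g]<0\qquad\text{whenever}\quad h\le h'<g'\le g. \label{force}
\end{equation}

Equations (\ref{main}), (\ref{exact}) and (\ref{force}) are the principal results
of this section. The last one says that \emph{any two plates attract, and
narrowing the gap anywhere cannot weaken the attraction}. In particular, $|F|$
does not increase with the distance. No choice of profiles for the piston and the
cylinder head produces the repulsion considered in \cite{SM}. The assumption
that the surfaces are graphs ensures that a solid piston, when pulled back, lies
inside its former position. The repelling bodies of \cite{Repulsion} do not have
this property.

The inequalities also hold for two periodic gratings with a common lattice in
free space. For a fixed nonzero Bloch vector $q$ one replaces $M$ by the unit
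cell with quasiperiodic conditions. The functions $\phi$ become plane waves, each
carrying one $TE$ and one $TM$ amplitude, and the proofs of (\ref{upperprod}),
(\ref{lowerprod}) and (\ref{four}) are unchanged. Integration over $q$ shows that
the normal force is attractive for any two profiles and any lateral shift. For
two identical aligned gratings the energy per unit projected area satisfies
\begin{equation}
-\frac{\pi^2}{720\,a^3\cos^9\theta}\le\frac{\cE}{\rm area}\le
-\frac{\pi^2}{720\,a^3}
\end{equation}
at every amplitude and period.

\section{Finite temperature results}

At a temperature $1/\beta$ the frequency takes the values $p_m=2\pi m/\beta$,
and (\ref{exact}) turns into the free energy
\begin{equation}
\cF[h,g+a]=\frac1{2\beta}\sum_{m=-\infty}^{+\infty}\lim_{n\to\infty}\ln
\frac{\det\bigl(G_{jk}[h]-e^{-a(\kappa_j+\kappa_k)}G_{jk}[g]\bigr)_{j,k\le n}}
{\det\bigl(G_{jk}[h]\bigr)_{j,k\le n}}\Bigg|_{p=p_m}. \label{free}
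\end{equation}
The term $m=0$ requires no separate treatment. At $p=0$ the space $\cH$ splits
into electrostatic and magnetostatic fields with perfectly conducting boundary
conditions, and (\ref{modes}) holds with $\kappa_k=\lambda_k>0$. For flat plates
(\ref{free}) is the free energy found in \cite{Mar},
\begin{equation}
\cF_0(a)=\frac1{2\beta}\sum_{m,k}
\ln\Bigl(1-e^{-2a\sqrt{\lambda_k^2+p_m^2}}\Bigr).
\end{equation}

The inequalities of Section 2 were proved for each frequency separately, so they
can be summed over $m$. Let $a_{\min}$ and $a_{\max}$ be the smallest and the
largest values of the local gap $g(x)-h(x)$. By (\ref{mono}), the free energy of
the pair $(h,g)$ lies between those of $(h,h+a_{\min})$ and $(h,h+a_{\max})$. One
may equally use translates of $g$. Thus at every temperature, including zero,
\begin{equation}
\cF_0(a_{\min}\cos^3\theta)\le\cF[h,g]\le\cF_0(a_{\max}). \label{boundsT}
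\end{equation}
On the left, $\theta$ is the largest tilt of either one of the plates, which is
assumed to be Lipschitz. For identical plates $a_{\min}=a_{\max}=a$, and the
term $m=1$ makes the right inequality strict unless $h$ is constant. Identical
plates therefore have the free energy of flat plates at some distance between
$a\cos^3\theta$ and $a$. The relative change of the distance is at most
$\frac32\theta^2$, uniformly in $a$, $\beta$ and $M$.

In the same way (\ref{four}) shows that $\cF[h,g+a]$ is concave in $a$ and that
the force $F=-\partial_a\cF$ obeys
\begin{equation}
F[h',g';\beta]\le F[h,g;\beta]<0\qquad(h\le h'<g'\le g). \label{forceT}
\end{equation}
The high temperature limit is given by the term $m=0$, which satisfies
(\ref{boundsT}) and (\ref{forceT}) by itself.

For long distances put $b_-=\min g-\max h$ and $b_+=\max g-\min h$. As soon as
$a+b_->0$, comparison with flat plates gives
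\begin{equation}
F_0(a+b_-)\le F[h,g+a;\beta]\le F_0(a+b_+),\qquad F_0=-\partial_a\cF_0 .
\end{equation}
Up to a factor bounded above and below, the force thus decays as
$e^{-2\lambda_1a}$ at a fixed positive temperature and as
$a^{-1/2}e^{-2\lambda_1a}$ at zero temperature. The exponential damping found in
\cite{Mar} has the same rate for all profiles.

Note that the extremal property of flat plates concerns the free energy, that
is, the work needed to separate the plates. We have not proved that flat plates
also give the smallest force among identical plates at each fixed distance.

\section{Free energy: short distance behaviour}

Consider identical plates with a profile $h$ that is continuously differentiable
up to the boundary. Let $\vartheta(x)=\arctan|\nabla h(x)|$ be the local tilt
and $\theta$ its maximum. We study $a\to0$ through the number $n(s)$ of singular
values greater than $s$, in terms of which
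\begin{equation}
-D=\int_0^\infty n(e^{-t})\,\frac{2\,dt}{e^{2t}-1}. \label{count}
\end{equation}
Inequality (\ref{upperprod}) gives
$-\ln s_j\ge a\cos^3\theta\;j^{-1}\sum_{k\le j}\kappa_k$, and Weyl's law gives
$\lambda_k^2\sim2\pi k/|M|$, where $|M|$ is the area. Hence, for all $a$ and $p$,
\begin{equation}
a^2n(e^{-t})\le C_Mt^2,\qquad
n(e^{-t})=0\quad\text{for}\quad t\le a|p|\cos^3\theta . \label{dom}
\end{equation}
In the limit $a\to0$ at fixed $t$ the constant $C_M$ can be replaced by $C|M|$.
Here and below $C$ depends only on $\theta$.

In the coordinates $(x,z-h(x))$ the plates are flat, and the slope $\nabla h$
enters only the norm. There is one solvable model: a rectangle $K$ with periodic
conditions and a constant slope of angle $\vartheta$. It describes two parallel
planes at the distance $a\cos\vartheta$, with the area $|K|/\cos\vartheta$ per
period. Its singular values are $\exp(-a\cos\vartheta\sqrt{q^2+p^2})$, twice for
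each vector $q$ of the dual lattice. Counting lattice points as $a\to0$ and
$ap\to\eta\ne0$, we get
\begin{equation}
a^2n(e^{-t})\to|K|\,\nu(\vartheta),\qquad
\nu(\vartheta)=\frac1{2\pi\cos\vartheta}
\Bigl(\frac{t^2}{\cos^2\vartheta}-\eta^2\Bigr)_+ . \label{model}
\end{equation}

We compare different systems by a partition of unity, as is done for
Schr\"odinger operators \cite{CFKS}. Let $\chi_\alpha(x)$ be finitely many smooth
real functions on the cross section of a given system, independent of $a$, with
$\sum\chi_\alpha^2=1$. Suppose that a neighbourhood of the support of each
$\chi_\alpha$ is also a part of the cross section of another system $\alpha$,
with the same walls there and with a slope that differs by at most $\epsilon$. We
claim that for sufficiently large $|p|$
\begin{equation}
n(s+C\epsilon)\le\sum_\alpha n_\alpha(s). \label{local}
\end{equation}

To prove this, define maps of vector potentials between $\cH$ and
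$\bigoplus_\alpha\cH_\alpha$ by $IA=(\chi_\alpha A)$ and
$J(A_\alpha)=\sum\chi_\alpha A_\alpha$. Then $JI=1$. The terms
$\nabla\chi_\alpha\times A$ in $\curl(\chi_\alpha A)$ have relative size
$O(1/|p|)$, and the coefficients of the two norms differ by $O(\epsilon)$. For
large $|p|$ it follows that $J^*=I+O(\epsilon)$ in operator norm, and
$\|I\|,\|J\|\le1+O(\epsilon)$. Let $P=P_h$, $Q=Q_{h+a}$, and let $\tilde P$,
$\tilde Q$ be the corresponding projections in the direct sum. Both maps preserve
the property of vanishing below the lower plate, so $\tilde PI=\tilde PIP$ and
$PJ=PJ\tilde P$. The adjoint of the second relation, combined with the first,
gives $IP=\tilde PI+O(\epsilon)$. The same holds for $Q$. Hence
$PQ=J\tilde P\tilde QI+O(\epsilon)$, and (\ref{local}) follows from the min--max
principle.

Now let $a\to0$ and $ap\to\eta\ne0$, so that $|p|\to\infty$. Cover a
neighbourhood of the wall by finitely many thin strips of total area less than
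$\epsilon$. Each strip is bounded by a Lipschitz graph in $\partial M$ and its
inward translate, and is itself an admissible cross section. By the remark after
(\ref{dom}), the strips contribute at most $C\epsilon t^2$ to $a^2\sum n_\alpha$
in the limit. Cover the rest of $M$ by small open squares, with total overlap
less than $\epsilon$, on each of which $\nabla h$ varies by less than $\epsilon$.
Use the periodic model for each square. Since $\epsilon$ is arbitrary and $\nu$
is continuous, (\ref{model}) and (\ref{local}) give
$\limsup a^2n(e^{-t})\le\int_M\nu(\vartheta(x))\,d^2x$.

For the opposite inequality take disjoint small squares that fill $M$ up to an
area $\epsilon$. Apply (\ref{local}) to the disjoint union of their periodic
models. One function $\chi_\alpha$ is supported in the interiors of the squares,
and for it the comparison system is the actual pair of plates. The remaining
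functions are supported in thin rectangles of total area less than $\epsilon$
that cover the identified edges, and for them we use periodic models. This gives
$\liminf a^2n(e^{-t})\ge\int_M\nu(\vartheta(x))\,d^2x$. Thus
\begin{equation}
a^2n(e^{-t})\to\int_M\nu(\vartheta(x))\,d^2x . \label{limit}
\end{equation}

At fixed $\beta$ the Matsubara sum is a Riemann sum in $\eta=ap$ with the step
$2\pi a/\beta$. The bounds (\ref{dom}) allow us to pass to the limit in this sum
and in (\ref{count}) by dominated convergence. Using
$\int\nu\,d\eta=2t^3/(3\pi\cos^4\vartheta)$, we find
\[
a^3\cF\to-\frac1{3\pi^2}\int_M\frac{d^2x}{\cos^4\vartheta}
\int_0^\infty\frac{t^3\,dt}{e^{2t}-1}.
\]
The last integral equals $\pi^4/240$. As $\cF$ is concave in $a$, its power law
asymptotics may be differentiated. At any fixed temperature, including zero, we
therefore have for $a\to0$
\begin{equation}
\cF\sim-\frac{\pi^2}{720\,a^3}\int_M\bigl(1+|\nabla h|^2\bigr)^2d^2x,\qquad
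F\sim-\frac{\pi^2}{240\,a^4}\int_M\bigl(1+|\nabla h|^2\bigr)^2d^2x .
\label{short}
\end{equation}
For constant $h$ this is the leading term of \cite{Hertzberg,Mar}. Plane plates
tilted by $\theta$ behave at short distances as perpendicular plates at the
distance $a\cos^{4/3}\theta$. So the order $\theta^2$ of the correction allowed
by (\ref{main}) cannot be improved, although we do not claim that the exponent
$3$ is optimal.

\end{document}
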